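# Boson-spin model and time-optimal quantum memory for a nuclear ensemble of arbitrary polarization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an electron spin coupled inhomogeneously to a thermal ensemble of nuclei of any polarization, including zero. We prove that the ensemble acts on the electron as one bosonic mode whose coupling strength and axis are static random variables. The only condition is that no single hyperfine constant is comparable with an explicit collective frequency $\Omega$. The number of excitations is unrestricted. In the macroscopic limit, pulses on the electron alone then store and retrieve a qubit with arbitrarily small error in a time of order $1/\Omega$, with no cooling or measurement, and no protocol is faster in order of magnitude. For $N$ unpolarized nuclei with couplings of order $g$, $\Omega\sim gN^{1/4}$. If the electron may also be measured, the least error attainable with unpolarized nuclei in time $T$ is $(\Omega T)^{-6}$ up to a logarithmic factor.

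## I. Introduction

The nuclear spins of a quantum dot stay coherent much longer than the confined electron, and Taylor, Marcus and Lukin proposed to use them as its memory [1]. Song, Zhang, Shi and Sun [2] described this memory by a Jaynes-Cummings (JC) model. They assumed few excitations above the fully polarized state and one of two quasi-homogeneity conditions on the couplings. Their storage map fails when the collective mode is initially excited, and they left the removal of this error as an open problem.

Later work has followed two routes. One accepts an error that depends on the polarization [3,4]. Calculations with engineered pulse sequences give a fidelity of 90% at 50% polarization [5], and above 80% at 30% [6]. The other route prepares the nuclei first. Taylor, Imamoglu and Lukin [7] showed that a mixture of dark states is a good memory even at vanishing polarization, treating unequal couplings by perturbative and numerical estimates. The scale $gN^{1/4}$ is already present in their Rabi frequencies. A dark-state register has since been realized [8]. Recent proposals for state exchange and error correction also use polarized or prepared ensembles [9,10].

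An unprepared ensemble at infinite temperature looks unsuitable, since its normalized collective spin becomes a classical random field as $N\to\infty$ [11]. Christ, Cirac and Giedke [12] showed that it can nevertheless mediate entanglement, using steps of duration $\pi/g$ and an ancillary electron that is kept coherent.

We will show that the unprepared ensemble is itself an asymptotically perfect memory, and we determine how fast it can be operated. For hyperfine constants $g_j$, define

$$
\Omega=\Big\langle\Big(\sum_j g_j^2I_z^{(j)}\Big)^2\Big\rangle^{1/4},\qquad g=\max_j|g_j|,\qquad \delta=\frac g\Omega . \tag{1}
$$

For $N$ comparable couplings and polarization $P$, $\Omega\sim g(P^2N^2+N)^{1/4}$, so $\delta\to0$ uniformly in $P$. Let $F$ be the fidelity of writing and reading, averaged over pure inputs. Let $T$ be the total operating time, including any preparation, and put $\tau=\Omega T$. Throughout, $C$ and $c$ are positive constants that depend only on the nuclear spin $I_0$.

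For all couplings, all polarizations and $\tau\ge2$, rotations and measurements of the electron achieve

$$
1-F\le C\left(\frac{\ln^9\tau}{\tau^6}+\delta^{2/3}\tau^2\right). \tag{2}
$$

Measurement is not essential. For every integer $M\ge2$, a predetermined pulse sequence with no preparation stage achieves

$$
1-F\le C\left(\frac{\ln^2M}{M}+\delta^{2/3}M^{16}\right),\qquad \tau\le CM^8 . \tag{3}
$$

Conversely, every protocol, even one with ancillas and feedback, obeys

$$
F\le\tfrac23+C\tau , \tag{4}
$$

where $2/3$ is the fidelity of a classical memory. For unpolarized nuclei and $\tau\ge2$, every protocol also obeys

$$
1-F\ge\frac{c}{\tau^6}-C\delta^{2/3}\tau^2 . \tag{5}
$$

Thus $1/\Omega$ is the optimal time scale at every polarization, and the exponent 6 in Eq. (2) cannot be improved.

## II. Boson Realization of Collective Excitation in a Thermal Ensemble

We consider the Hamiltonian of Refs. [1,2] with a controllable field on the electron,

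$$
H=\mathbf b(t)\cdot\mathbf S+\omega\sum_jI_3^{(j)}+\mathbf S\cdot\mathbf A,\qquad \mathbf A=\sum_{j=1}^Ng_j\mathbf I^{(j)} .
$$

Here $\mathbf S=\boldsymbol\sigma/2$, and the axes $x,y,z$ are numbered $1,2,3$. We remove $\omega$ by going to the frame in which all spins rotate at that frequency. The nuclei start in

$$
\rho=\bigotimes_j\rho_j,\qquad \rho_j\propto e^{-\beta_jI_3^{(j)}},\qquad 0\le\beta_j\le\infty .
$$

The unpolarized case is $\beta_j=0$. The collective operators satisfy

$$
[A_a,A_b]=i\epsilon_{abc}K_c,\qquad \mathbf K=\sum_jg_j^2\mathbf I^{(j)} .
$$

A *protocol* acts on the nuclei and on a finite-dimensional controller that contains the electron. It alternates instantaneous controller unitaries with evolution under

$$
H=\sum_aO_aA_a,\qquad O_a=O_a^\dagger,\quad\|O_a\|\le\tfrac12 , \tag{6}
$$

where the $O_a$ act on the controller. Measurement, reset and feedback are included by keeping all records in the controller. We purify all states and call the initial vector $\psi_0$.

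We first need a bound on one-body operators, which will replace the low-excitation assumption. For weights $w_j\ge0$ let

$$
\nu_w(\psi)=\max\Big\{\|L\psi\|:\ L=\sum_j\mathbf v_j\cdot\mathbf I^{(j)},\ \mathbf v_j\in\mathbb R^3,\ |\mathbf v_j|\le w_j\Big\},
$$

and write $\nu$ for the case $w_j=g_j^2$. For any protocol with propagator $U$,

$$
L\psi(t)=U(t,0)L\psi_0-i\int_0^tU(t,s)[L,H(s)]\psi(s)\,ds . \tag{7}
$$

Since $[L,A_a]=i\sum_jg_j(\mathbf v_j\times\mathbf e_a)\cdot\mathbf I^{(j)}$, the integrand has norm at most $\frac32g\,\nu_w(\psi(s))$. Grönwall's inequality gives

$$
\nu_w(\psi(t))\le e^{3gt/2}\nu_w(\psi_0). \tag{8}
$$

In the initial state the mean spins are parallel to axis 3 and have a common sign. The weight of the level pair $\pm m$ is proportional to $\cosh\beta_jm$, which increases with $m^2$. Hence each nucleus has $\langle I_3^2\rangle\ge I_0(I_0+1)/3\ge\langle I_1^2\rangle=\langle I_2^2\rangle$. Every term in the expansion of $\langle L^2\rangle$ is therefore largest when $\mathbf v_j=w_j\mathbf e_3$, and

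$$
\nu(\psi_0)=\Omega^2,\qquad \Omega^4\ge\tfrac14\sum_jg_j^4,\qquad\delta\le\sqrt2 . \tag{9}
$$

From now on we use units with $\Omega=1$, so that $g=\delta$ and $T=\tau$.

We now construct exact boson operators that approximate $\mathbf A$. The construction combines the contraction of angular momentum to an oscillator [13] with the averaging device used to correct approximate group representations [14]. On functions of $(\mathbf x,\mathbf y)\in\mathbb R^6$ define

$$
\tilde{\mathbf K}=-i\nabla_{\mathbf y},\qquad \tilde A_a=-i\partial_{x_a}-\tfrac12(\mathbf x\times\mathbf e_a)\cdot\tilde{\mathbf K} .
$$

These operators satisfy exactly

$$
[\tilde A_a,\tilde A_b]=i\epsilon_{abc}\tilde K_c,\qquad[\tilde K_a,\tilde A_b]=[\tilde K_a,\tilde K_b]=0 . \tag{10}
$$

Let $\chi$ be a normalized Gaussian of width $\ell$ in $\mathbf x$ and $\ell^2$ in $\mathbf y$, with $\ell=\delta^{-1/3}$. Define an isometry $V$ by

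$$
(V\psi)(\mathbf x,\mathbf y)=\chi(\mathbf x,\mathbf y)\,e^{iY}\psi,\qquad Y=\sum_j\mathbf r_j\cdot\mathbf I^{(j)},\quad \mathbf r_j=g_j\mathbf x+g_j^2\mathbf y .
$$

We claim that for every $\psi$

$$
\|(\tilde A_aV-VA_a)\psi\|\le C\delta^{1/3}\,[\|\psi\|+\nu(\psi)], \tag{11}
$$

$$
\|(\tilde K_aV-VK_a)\psi\|\le C\delta^{2/3}\,[\|\psi\|+\nu(\psi)]. \tag{12}
$$

To prove this, note that any first-order derivative $\partial$ gives

$$
-i\partial e^{iY}=e^{iY}\sum_j(J_j\,\partial\mathbf r_j)\cdot\mathbf I^{(j)},\qquad J_j=\int_0^1e^{s\,\mathbf r_j\times}\,ds .
$$

Taylor's theorem for rotations gives

$$
|J_j\mathbf u-\mathbf u|\le\tfrac12|\mathbf r_j||\mathbf u|,\qquad |J_j\mathbf u-\mathbf u-\tfrac12\mathbf r_j\times\mathbf u|\le\tfrac16|\mathbf r_j|^2|\mathbf u| .
$$

For the derivative that defines $\tilde A_a$ we have $\partial\mathbf r_j=g_j\mathbf e_a-\frac12g_j^2\,\mathbf x\times\mathbf e_a$. The terms of order $g_j^2$ then cancel:

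$$
J_j\partial\mathbf r_j-g_j\mathbf e_a=g_j\big(J_j\mathbf e_a-\mathbf e_a-\tfrac12\mathbf r_j\times\mathbf e_a\big)+\tfrac12g_j^3\,\mathbf y\times\mathbf e_a-\tfrac12g_j^2(J_j-1)(\mathbf x\times\mathbf e_a).
$$

With $\eta=|\mathbf x|+\delta|\mathbf y|$, this vector has length at most $\delta g_j^2(\eta^2+|\mathbf y|)$. After integration against $\chi^2$, its contribution to Eq. (11) is at most $C\delta\ell^2\nu(\psi)$. The only other contribution comes from differentiating $\chi$, and $\|\tilde A_a\chi\|\le C/\ell$. Both are of order $\delta^{1/3}$.

For $\tilde K_a$ the error vector is $g_j^2(J_j-1)\mathbf e_a$, of length at most $\delta g_j^2\eta/2$, and $\|\tilde K_a\chi\|\le C/\ell^2$. This proves Eq. (12).

## III. Effective Hamiltonian with a Random Coupling

The *boson model* is obtained by replacing $\mathbf A$ with $\tilde{\mathbf A}$ and $\psi_0$ with $V\psi_0$. By Eq. (10), $\tilde{\mathbf K}$ commutes with every operation and is a static classical random vector.

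Fix a nonzero value of $\tilde{\mathbf K}$ and choose right-handed axes $(\mathbf e_1',\mathbf e_2',\mathbf n)$ with $\mathbf n=-\tilde{\mathbf K}/|\tilde{\mathbf K}|$. Then $B=(\mathbf e_1'-i\mathbf e_2')\cdot\tilde{\mathbf A}/(2|\tilde{\mathbf K}|)^{1/2}$ obeys $[B,B^\dagger]=1$. The component $\tilde A_n$ commutes with $B$ and $B^\dagger$, and

$$
\mathbf S\cdot\tilde{\mathbf A}=S_n\tilde A_n+\sqrt{|\tilde{\mathbf K}|/2}\,\big(S_+B+S_-B^\dagger\big), \tag{13}
$$

with $S_\pm$ defined relative to $\mathbf n$. This is a JC model with random detuning, coupling and axis. At full polarization $\tilde{\mathbf K}$ concentrates at $-I_0\sum_jg_j^2\,\mathbf e_3$, which gives the Rabi frequency of Ref. [2].

We need the probability that the coupling is small. The operator $e^{i\mathbf q\cdot\mathbf K}$ rotates each spin separately and so leaves $\nu$ unchanged. Integrating Eq. (12) therefore gives

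$$
\|(e^{i\mathbf q\cdot\tilde{\mathbf K}}V-Ve^{i\mathbf q\cdot\mathbf K})\psi_0\|\le C\delta^{2/3}|\mathbf q| .
$$

In the state $\rho$, $\mathbf q\cdot\mathbf K$ is a sum of independent variables bounded by $I_0\delta^2|\mathbf q|$, with total variance at most $|\mathbf q|^2$. Replacing them one at a time by Gaussians with the same two moments changes the characteristic function by at most $C\delta^2|\mathbf q|^3$.

Let $\mathbf G$ be the Gaussian vector with the mean and symmetrized covariance of $\mathbf K$. Let $f$ be a fixed smooth cutoff function of the vector, or of one component. Fourier inversion gives

$$
|\mathbb Ef(\tilde{\mathbf K}/\lambda)-\mathbb Ef(\mathbf G/\lambda)|\le C\min\{1,\ \delta^{2/3}/\lambda+\delta^2/\lambda^3\}\le C\delta^{2/3}/\lambda .
$$

The components of $\mathbf G$ are independent. The third has mean $\mu$ and variance $v$ with $\mu^2+v=1$. The other two have variance at least $v/2I_0$, because $\langle I_1^2\rangle\ge I_0/2$ and $\operatorname{Var}I_3\le I_0^2$.

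On $|G_3|\le1/2$, either $v\ge1/4$ or $|G_3-\mu|\ge1/3$. In both cases the densities of $\mathbf G$ and of $G_3$ are bounded there by $C$. Hence, for all $\lambda>0$,

$$
\Pr(|\tilde{\mathbf K}|<\lambda)\le C\Big(\lambda^3+\frac{\delta^{2/3}}\lambda\Big),\qquad \Pr(|\tilde K_3|<\lambda)\le C\Big(\lambda+\frac{\delta^{2/3}}\lambda\Big). \tag{14}
$$

For unpolarized nuclei $\mathbf G$ is standard normal, so for $\lambda\le1$

$$
\Pr(|\tilde{\mathbf K}|<\lambda)\ge c\lambda^3-C\delta^{2/3}/\lambda . \tag{15}
$$

Equation (12) also gives $\mathbb E|\tilde{\mathbf K}|^2\le C$.

## IV. Validity of the Single Mode Description

The boson Hamiltonians $\tilde H=\sum_aO_a\tilde A_a$ are at most quadratic in coordinates and derivatives. By the commutator theorem, with the harmonic oscillator as comparison operator [15], they are essentially self-adjoint on Schwartz functions, which their propagators preserve. The vector $V\psi(t)$ is of this class.

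Differentiate $\tilde U(T,t)V\psi(t)$ and use Eqs. (8), (9) and (11). The result is

$$
\|\tilde U(T,0)V\psi_0-VU(T,0)\psi_0\|\le C\delta^{1/3}\tau . \tag{16}
$$

Indeed, for $\delta\tau\le1$ the exponential in Eq. (8) is bounded. For $\delta\tau>1$ we have $\delta^{1/3}\tau>2^{-1/3}$, and the inequality is trivial. Equation (16) holds uniformly over all protocols, whatever the number of pulses, measurements and ancillas.

The only small parameter is $\delta$. At full polarization $\delta^2=g^2/(I_0\sum_jg_j^2)$, and either condition of Ref. [2] implies $\delta\to0$. The condition $\delta\to0$ is also necessary for $\mathbf K$ to commute with $\mathbf A$ in the limit, since $\|[A_1,K_3]\psi_0\|^2=\sum_jg_j^6\langle(I_2^{(j)})^2\rangle\ge I_0\delta^6/2$.

A *memory protocol* spends a time $T_0$ on preparation and writing. The controller is then discarded, except for a classical record. A fresh controller receives the record and reads for a time $T_r$, and $T=T_0+T_r$. During storage the electron is absent.

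Let the input be half of a Bell pair, and let $\Pi$ project the output and the other half onto that Bell state. The average fidelity is $F=(2\langle\Pi\rangle+1)/3$, so $1-F=\frac23\|(1-\Pi)\psi(T)\|^2$. If $\tilde F$ is the fidelity of the same protocol in the boson model, Eq. (16) gives

$$
\big|\sqrt{1-F}-\sqrt{1-\tilde F}\big|\le C\delta^{1/3}\tau . \tag{17}
$$

## V. Quantum Information Storage Assisted by Measurement

Besides electron rotations, our protocols use only the gates

$$
e^{i\sigma_a(\mathbf q\cdot\mathbf A+\alpha)/2},\qquad\text{of duration }|\mathbf q| . \tag{18}
$$

Rapid $\pi$ pulses about $\mathbf n=\mathbf q/|\mathbf q|$ average $\mathbf S\cdot\mathbf A$ to $S_nA_n$, and a further rotation turns $S_n$ into $\pm S_a$. By the Trotter formula, a finite pulse train realizes Eq. (18) to any accuracy in the stated time. We may therefore work with these gates in the boson model and return to the nuclei through Eq. (17).

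The principle of storage is as follows. Suppose that Hermitian operators $Q_1,Q_2,Q_3$ of the mode satisfy

$$
Q_a^2=1,\qquad Q_aQ_b=-Q_bQ_a\quad(a\ne b). \tag{19}
$$

The products $\sigma_aQ_a$ then commute, and

$$
W=\prod_{a=1}^3\frac{1+i\sigma_aQ_a}{\sqrt2} \tag{20}
$$

satisfies $W^\dagger\sigma_1W=-iQ_2Q_3$ and its cyclic versions. In particular, $[\sigma_a,W^\dagger\sigma_bW]=0$ for all $a,b$. We write with $W$, replace the electron, and read with $W^\dagger$.

For any unitary $W$, this procedure has

$$
1-\tilde F\le\tfrac1{12}\sum_{a,b}\big\|[\sigma_a,W^\dagger\sigma_bW]\Phi\big\|^2 , \tag{21}
$$

where $\Phi$ is the Bell pair times the state of the memory. To see this, expand the Kraus operators of the replacement as $E_i=e_{i0}+\sum_be_{ib}\sigma_b$, with $\sum|e_{i\mu}|^2=1$. Let $\sigma_a'$ be the transposed Pauli matrices of the reference qubit. Then $\sigma_a'\Phi=\sigma_a\Phi$ and $1-\Pi=\frac18\sum_a(\sigma_a-\sigma_a')^2$. Thus $1-\tilde F=\frac1{12}\sum_{i,a}\|[\sigma_a,W^\dagger E_iW]\Phi\|^2$, and Cauchy-Schwarz gives Eq. (21).

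We obtain the $Q_a$ from the square wave $\operatorname{sq}\theta=\operatorname{sgn}\cos\theta$, with values $\pm1$ at the jumps chosen so that $\operatorname{sq}(\theta+\pi)=-\operatorname{sq}\theta$. This is the Gottesman-Kitaev-Preskill qubit [16] in its subsystem form [17]. Preparing it by phase estimation is due to Terhal and Weigand [18]. The additional difficulty here is that the commutator $\tilde{\mathbf K}$ is unknown.

We now prove Eq. (2), for which $\tau$ may be assumed large. Choose an odd integer $n$ near $C_0\ln\tau$ and put $s=c_0\tau/n$, with $C_0$ large and $c_0$ small.

For $\xi=\mathbf q\cdot\tilde{\mathbf A}$, prepare $\sigma_3=1$, apply $e^{i\sigma_1(\xi+\alpha)/2}$ and measure $\sigma_3$. The Kraus operators are functions of $\xi$, so repeated shots have the statistics of a classical $\xi$, with mean outcome $\cos(\xi+\alpha)$. By Hoeffding's inequality, $n$ shots at each of $\alpha=0,\pi/2$ determine $\xi$ modulo $2\pi$ to within $1/10$, except with probability $\tau^{-7}$. We call this a *reading* of $\xi$.

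**Calibration.** We have $|\tilde{\mathbf K}|\le\tau^3$ except with probability $C\tau^{-6}$. Let $J=O(\ln\tau)$ be the least nonnegative integer for which $s_0=2^{-J}s$ satisfies $s_0s\tau^3\le1$.

Take readings of $2^js_0\tilde A_1$ for $j=0,\dots,J$. As in Kitaev's phase estimation [19], each estimate selects the branch of the next. Together they determine $\tilde A_1$ modulo $2\pi/s_0$ to within $1/(10s)$.

Now apply $e^{-is\tilde A_2}$, using Eq. (18) with the electron in an eigenstate. This shifts $\tilde A_1$ by $s\tilde K_3$, whose size is at most $1/s_0$. Repeating the readings and subtracting gives $\tilde K_3$ to within $s^{-2}$. The other components are found by cyclic permutation. The total time is $O(ns)$ and the failure probability is $O(\tau^{-6})$.

Set $\lambda=200n/s^2$ and let $k$ be the estimate of largest modulus. Abort if $|k|<\lambda/2$. This cannot happen if the calibration is correct and $|\tilde{\mathbf K}|\ge\lambda$, which we assume from here on. Relabel the axes cyclically so that $k$ estimates $\tilde K_3$, and define

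$$
\theta_1=\sqrt{\pi/|k|}\,\tilde A_1,\qquad\theta_2=\sqrt{\pi/|k|}\,\tilde A_2,\qquad\theta_3=-\theta_1-\theta_2 .
$$

Each pair has commutator $\pm i\pi\tilde K_3/|k|$. For $a\ne b$ and integer $j$, the operator $e^{ij\theta_b}$ therefore shifts $\theta_a$ by $j\pi$ modulo $2\pi$, up to an error $|j|d$, where

$$
nd\le\frac{n\pi}{s^2|k|}\le\frac\pi{100}. \tag{22}
$$

**Localization.** Call a vector *$w$-localized* if, for each $a$, its component with $\operatorname{dist}(\theta_a,\pi\mathbb Z)>w$ has norm $O(\tau^{-3})$. Consider a contraction that is a trigonometric polynomial of degree $j$ in one $\theta_b$, with controller operators as coefficients. By the shift property, it maps $w$-localized vectors to $(w+jd)$-localized vectors.

Take readings of $2\theta_1$, $2\theta_2$ and $2\theta_3$, and redefine each $\theta_a$ by subtracting half the result. Just after its own reading, $\theta_a$ lies within $1/20$ of $\pi\mathbb Z$, except with probability $\tau^{-7}$. Each later reading has degree $2n$. The final state is therefore $(1/20+4nd)$-localized. The input qubit is now loaded.

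**Writing.** Let $p(\theta)$ be the probability of a majority of heads among $n$ coins with bias $\cos^2(\theta/2)$, and put $f=2p-1$. Then $f$ has degree at most $n$, contains only odd harmonics, and obeys $|f|\le1$. Hoeffding's inequality gives

$$
|f(\theta)-\operatorname{sq}\theta|\le\tau^{-6}\quad\text{if }\operatorname{dist}(\theta,\pi\mathbb Z)\le\pi/4 . \tag{23}
$$

We use the Shinnar-Le Roux synthesis theorem [20]. It states that if polynomials $u,u'$ of degree at most $n$ satisfy $|u|^2+|u'|^2=1$ on the unit circle, then $(u,u')^T$ is the first column of a product $U$ of $n$ factors $\operatorname{diag}(e^{i\theta},1)$ interleaved with constant unitaries. By the Fejér-Riesz theorem we can choose $|u|^2=p$.

The gate $U^\dagger e^{i\pi\sigma_3/4}U$ has degree at most $n$. It consists of $2n$ gates of type (18), because the scalar phases of $U$ and $U^\dagger$ cancel. The unit Bloch vector of $U^\dagger\sigma_3U$ has third component $f$, so at each $\theta$

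$$
\Big\|U^\dagger e^{i\pi\sigma_3/4}U-\frac{1+i\sigma_3f(\theta)}{\sqrt2}\Big\|\le\sqrt{1-f(\theta)^2}. \tag{24}
$$

Let $W$ be the product of three such gates, with angle $\theta_a$ and electron axis $a$, and put $Q_a=f(\theta_a)$.

On $(\pi/4-nd)$-localized vectors, Eq. (19) holds up to $O(\tau^{-3})$. For $Q_a^2$ this follows from Eq. (23). For the anticommutator, first cut off the small component outside the window in $\theta_a$. On the remainder, every harmonic of $Q_b$ exchanges the windows around $\theta_a=0$ and $\theta_a=\pi$, widening them by at most $nd$. It therefore anticommutes exactly with $\operatorname{sq}\theta_a$, which Eq. (23) lets us substitute for $Q_a$.

Each term in Eq. (21) contains six gates. All intermediate vectors are $(1/20+10nd)$-localized, which is sufficient by Eq. (22). We can thus replace each gate by the corresponding factor of Eq. (20), using Eq. (24), and then apply Eq. (19) a fixed number of times. Every norm in Eq. (21) is $O(\tau^{-3})$.

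Since $\sqrt{\pi/|k|}\le s$, the whole protocol lasts $O(ns)$, which is at most $\tau$ for small $c_0$. Adding the excluded events gives

$$
1-\tilde F\le\Pr(|\tilde{\mathbf K}|<\lambda)+C\tau^{-6},\qquad\lambda=\frac{200\,n^3}{c_0^2\tau^2} .
$$

Equations (14) and (17) now prove Eq. (2).

## VI. Quantum Information Storage without Preparation

To prove Eq. (3), we construct one sequence that works for most values of $\tilde K_3$ and for every state of the mode. Draw $\alpha,\alpha'$ uniformly from $[0,2\pi)$ and $t$ uniformly from $[2\pi M,4\pi M]$. The same three numbers are used for writing and reading, and we bound the averaged error. For a given ensemble, some fixed choice then does at least as well. Put

$$
\theta=\tilde A_1+\alpha,\qquad\theta'=t\tilde A_2+\alpha',\qquad[\theta,\theta']=i\phi,\quad\phi=t\tilde K_3 .
$$

Fix $\tilde{\mathbf K}$ with $|\tilde K_3|\ge1/M$. Then $\phi$ is uniform on an interval of length at least $2\pi$. Its density modulo $2\pi$ is at most twice the uniform one.

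Averaging over $\alpha,\alpha'$ removes the expectation of $e^{ij\theta}e^{ij'\theta'}$ unless $j=j'=0$. Whatever the initial state, the averaged state is therefore a trace on the algebra generated by $e^{i\theta}$, $e^{i\theta'}$ and the electron operators. Consequently the norm $\|O\|_2=(\mathbb E\|O\Phi\|^2)^{1/2}$ is invariant under multiplication on either side by unitaries of this algebra.

**The nuclear qubit.** Let $m(\phi)$ be the smallest $m\in\{1,\dots,M\}$ that minimizes $\operatorname{dist}(m\phi,\pi+2\pi\mathbb Z)$, and call the minimum $d(\phi)$. Both functions are even. With $\zeta=\operatorname{sgn}\sin\phi$, define

$$
Q_1=\operatorname{sq}\theta',\qquad Q_3=\operatorname{sq}(m(\phi)\theta),\qquad Q_2=EQ_1E^\dagger,\quad E=e^{i\pi\zeta Q_3/4} .
$$

All three square to one. Put $\Delta=\|\{Q_1,Q_3\}\|_2$. Then $\|Q_2-i\zeta Q_3Q_1\|_2\le\Delta$, so all the anticommutators in Eq. (19) are $O(\Delta)$.

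The Fourier coefficients of $\operatorname{sq}$ have modulus $2/(\pi|j|)$ for odd $j$ and vanish otherwise. For odd $j$, $e^{ij\theta'}$ shifts $m\theta$ by $\pi\pm jd$. This reverses $Q_3$ except on a fraction at most $|j|d/\pi$ of the circle. Different harmonics are orthogonal in the trace, so

$$
\Delta^2\le\mathbb E\sum_{j\ \rm odd}\frac{16}{\pi^2j^2}\min\Big(1,\frac{|j|d}\pi\Big)\le C\,\mathbb E\Big[d\ln\frac{e\pi}d\Big].
$$

By Dirichlet's approximation theorem, there is a reduced fraction $a/b$ with $b\le M$ and $|\phi/2\pi-a/b|\le1/(bM)$. The points $m\phi$ with $m\le b$ then come within $2\pi/M$ of every multiple of $2\pi/b$, so $d\le3\pi/b$. A given denominator $b$ occurs on at most a fraction $2/M$ of the circle. Hence $\mathbb Ed\le C\ln M/M$, and concavity gives

$$
\Delta^2\le C\ln^2M/M . \tag{25}
$$

**Fourier expansion.** We must implement $e^{i\pi\sigma_3Q_3/4}$ and $E$ without knowing $\phi$. Both have the form

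$$
\exp\big[\tfrac{i\pi}4\sigma_3\,h(\theta,\sigma_3\phi)\big], \tag{26}
$$

with $h=\operatorname{sq}(m(\phi)\theta)$ and $h=\zeta(\phi)\operatorname{sq}(m(\phi)\theta)$ respectively. Each $h$ has zero mean in $\theta$. Truncate its Fourier series on the torus to

$$
h_M=\sum_{k=1}^{M^2}\sum_{|l|\le M^3}c_{kl}\cos(k\theta+l\phi+\gamma_{kl}),\qquad\sum c_{kl}^2\le2 .
$$

The terms with $k>M^2$ come from harmonics of $\operatorname{sq}$ above $M$, and have total squared weight $O(1/M)$.

As a function of $\phi$, $h$ can jump only where $\sin\phi=0$ or $\cos m\phi=\cos m'\phi$ for distinct $m,m'\le M$. At these points $\phi/2\pi$ has denominator at most $2M$, so there are at most $4M^2$ of them. A shift of $\phi$ by $y$ thus changes $h$ by at most $CM^2|y|$ in mean square. Apply Parseval's identity and average over $0\le y\le2/M^3$. This shows that the terms with $|l|>M^3$ also have weight $O(1/M)$.

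Replacing $h$ by $h_M$ therefore changes Eq. (26) by $O(M^{-1/2})$ in $\|\cdot\|_2$. The same bound holds for the gates $e^{i\pi\sigma_aQ_1/4}$ when $\operatorname{sq}\theta'$ is truncated at harmonic $M$.

**The pulses.** The truncated gate (26) is a product of commuting factors

$$
e^{i\epsilon\sigma_3\cos(k\theta+\sigma_3l\phi+\gamma)}=e^{i\sigma_3l\theta'/k}\,e^{i\epsilon\sigma_3\cos(k\theta+\gamma)}\,e^{-i\sigma_3l\theta'/k},\qquad\epsilon=\frac{\pi c_{kl}}4 .
$$

The unknown $\phi$ does not appear on the right. For the middle factor, the identity $e^{i\sigma_1\xi/2}\sigma_3e^{-i\sigma_1\xi/2}=\sigma_3\cos\xi+\sigma_2\sin\xi$ gives, in operator norm,

$$
\Big(e^{i\sigma_1\xi/2}e^{i\epsilon\sigma_3/2M}e^{-i\sigma_1\xi}e^{i\epsilon\sigma_3/2M}e^{i\sigma_1\xi/2}\Big)^M=e^{i\epsilon\sigma_3\cos\xi}+O(\epsilon^2/M).
$$

These errors sum to $O(1/M)$, and the total duration is

$$
\sum_{k,l}\big(4Mk+4|l|t/k\big)\le CM^8 .
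$$

The gates for $Q_1$ are built from the same formula in time $O(M^4)$. The gate for $Q_2$ is $Ee^{i\pi\sigma_2Q_1/4}E^\dagger$.

Insert these estimates and Eq. (25) into Eq. (21), and add the event $|\tilde K_3|<1/M$ using Eq. (14). We obtain $1-\tilde F\le C(\ln^2M/M+\delta^{2/3}M)$. Equation (17) then proves Eq. (3).

## VII. Limits due to Finite Speed and Nuclear Dephasing

The converse bounds rest on a simple observation. A fast reader disturbs the nuclei so little that the qubit could be read again, which would clone it.

Copy the classical record and let $k$ independent readers act in succession, with unitaries $U_1,\dots,U_k$. Put $U_{<m}=U_{m-1}\cdots U_1$, and let $\psi$ be the state after writing. In the state $U_{<m}U_m\psi$, reader $m$ has the fidelity of the original protocol. Its actual output comes from $U_mU_{<m}\psi$. Applying Duhamel's formula twice gives

$$
\|[U_m,U_{<m}]\psi\|\le\int_0^{T_r}\!dt\int_0^{(m-1)T_r}\!dt'\,\big\|[H_m(t),H_{<m}(t')]\,U_{<m}(t')U_m(t)\psi\big\| .
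$$

Operators of different controllers commute, so the commutator on the right is $i\sum\epsilon_{abc}O_aO'_bK_c$. By Eqs. (8) and (9), the integrand is at most $3\kappa/2$, where

$$
\kappa=e^{3\delta(T_0+kT_r)/2}.
$$

The Bell-state probability of reader $m$ thus differs from the original one by at most $\frac32(m-1)\kappa T_r^2$.

Choose the Bell state to be the singlet. The $k$ projectors sum to $k/4-\mathbf S_{\rm ref}\cdot\sum_m\mathbf S_m$, which is at most $(k+1)/2$ by addition of angular momenta. This is the cloning bound [21]. Averaging over the readers gives

$$
F\le\frac23+\frac1{3k}+\frac{k-1}2\,\kappa T_r^2 . \tag{27}
$$

Take $k=\lceil1/T_r\rceil$, use $\delta\le\sqrt2$, and restore units:

$$
F\le\tfrac23+5\,\Omega T_r\,e^{3gT/2}. \tag{28}
$$

This holds for every $N$. Since $gT\le\sqrt2\,\tau$, it proves Eq. (4), which is trivial for $\tau\ge1$.

The same argument applies to the boson model at fixed $\tilde{\mathbf K}$, with $\kappa=|\tilde{\mathbf K}|$. For $k=2$ it gives a conditional fidelity of at most $5/6+|\tilde{\mathbf K}|\tau^2/2$. Therefore

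$$
1-\tilde F\ge\tfrac1{12}\Pr\big(|\tilde{\mathbf K}|<1/(6\tau^2)\big).
$$

Equations (15) and (17) now prove Eq. (5). The exponent 6 arises because the memory fails when all three components of $\tilde{\mathbf K}$ are below about $\tau^{-2}$.

We can also compare with dark-state preparation from unpolarized nuclei. For $w_j=|g_j|$ we have $\nu_w(\psi_0)=\|A_1\psi_0\|\ge1/\delta$. Equations (7) and (8) give $\|A_1\psi(t)\|\ge(2-e^{3gt/2})\,\nu_w(\psi_0)$. A dark state, annihilated by $A_1-iA_2$, instead has $\|A_1\psi\|^2\le|\langle K_3\rangle|\le e^{3gt/2}$. For $\delta<0.4$ these bounds are incompatible when $t\le1/(4g)$. At fixed error and comparable couplings, dark-state preparation alone thus takes longer than either of our complete protocols, by a factor of order at least $N^{1/4}$.

Finally, suppose that stray fields rotate nucleus $j$ by an angle at most $\vartheta_j$ during storage. For the reader this changes each $A_a$ by a one-body operator with weights $w_j=|g_j|\vartheta_j$. For unpolarized nuclei, Duhamel's formula and Eq. (8) show that $\sqrt{1-F}$ changes by at most

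$$
\tfrac32\,T_r\,e^{3gT/2}\Big[\tfrac13I_0(I_0+1)\sum_jg_j^2\vartheta_j^2\Big]^{1/2}. \tag{29}
$$

At fixed $\tau$ and comparable couplings, rotations with $\vartheta_j\ll N^{-1/4}$ are therefore harmless.

## VIII. Summary with Remarks

We have extended the boson-spin description of the nuclear memory from weakly excited, polarized ensembles to thermal ensembles of any polarization, with an error bound that is uniform over all control protocols. Initial excitation of the collective mode, the problem left open in Ref. [2], causes no unavoidable storage error in the macroscopic limit.

For every fixed target fidelity between $2/3$ and $1$ and all sufficiently small $\delta$, the least operating time lies between two constant multiples of $1/\Omega$, with or without measurement. For unpolarized nuclei, Eqs. (2) and (5) fix the optimal error up to a factor of order $\ln^9\tau$ throughout $2\le\tau\le c\,\delta^{-1/12}$.

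These results assume one nuclear species and ideal, arbitrarily fast electron control. Dipolar and quadrupolar interactions are omitted. The constants have not been optimized, and at zero polarization the finite-size term falls only as $N^{-1/6}$. The bounds therefore establish scaling laws and do not certify a fidelity for present dots with $N\sim10^5$. The optimal finite-size error remains open, as does the question of whether the law $\tau^{-6}$ can be reached without measurement.
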